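\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A short proof of the Aharoni--Howard conjecture on rainbow matchings
for partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $[n]=\{1,\ldots,n\}$, and call two members of $[n]^k$ disjoint if they
differ in every coordinate. A conjecture of Aharoni and Howard states that any
$t$ subsets of $[n]^k$, each with more than $(t-1)n^{k-1}$ members, have
pairwise disjoint representatives. Lu and Yu proved this for
$n\ge 3(k-1)(t-1)$, in a form that lets different families use different
coordinates, and Kiselev and Kupavskii proved the conjecture for $t\ge 470$.
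We give a short proof of the theorem of Lu and Yu that needs no lower bound
on $n$, and so establishes the conjecture for all $n,k,t$. The proof is a
single induction on $k$, and its only tool is Birkhoff's theorem on doubly
stochastic matrices.
\end{abstract}

\section{Introduction}

Throughout, $[n]$ stands for $\{1,\ldots,n\}$, and a hypergraph is identified
with its set of edges. Given pairwise disjoint sets $U_1,\ldots,U_k$, we view
a subset of $U_1\times\cdots\times U_k$ as a {\it $k$-partite $k$-graph} with
{\it partition classes} $U_1,\ldots,U_k$, each tuple being the edge formed by
its entries. When all classes have size $n$, we identify this product with
$[n]^k$. Two edges are then disjoint exactly when they differ in every
coordinate. The {\it density} of $\F\subseteq[n]^k$ is $|\F|/n^k$.

A {\it rainbow matching} for hypergraphs $\F_1,\ldots,\F_t$ is a sequence of
edges $e_i\in\F_i$, $i\in[t]$, such that $e_i$ and $e_j$ are disjoint whenever
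$i\ne j$. The question of how many edges force $t$ disjoint ones in a single
uniform hypergraph goes back to Erd\H{o}s \cite{Er}. Its rainbow form was
studied by Huang, Loh and Sudakov \cite{HLS} and by Aharoni and Howard
\cite{AH}. For partite hypergraphs, the latter authors predicted the following
answer.

\begin{conjecture}[Aharoni and Howard \cite{AH}]\label{conj}
Let $n,k,t$ be positive integers. If $\F_1,\ldots,\F_t\subseteq[n]^k$ each have
more than $(t-1)n^{k-1}$ edges, then they have a rainbow matching.
\end{conjecture}

The cases $k\le 3$ and $t=2$ were known to Aharoni and Howard; see \cite{AH}.
Lu and Yu \cite{LY}, adapting the method of \cite{HLS}, settled the range
$n\ge 3(k-1)(t-1)$. Their argument is an induction on both $t$ and the
uniformity, with a separate lemma for bipartite graphs and three cases
determined by two degree thresholds. Kiselev and Kupavskii \cite{KK} settled
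the range $t\ge 470$, using eigenvalue and martingale estimates for the
intersection of a hypergraph with a uniformly random perfect matching.
Conditions allowing hypergraphs of unequal sizes were studied further by
Kupavskii and Popova \cite{KP}.

We prove the main theorem of Lu and Yu with its hypothesis on $n$ removed.

\begin{theorem}\label{main}
Let $n,k,t$ be positive integers, and let $U_1,\ldots,U_k$ be pairwise disjoint
$n$-element sets. Suppose that, for each $i\in[t]$, we are given a nonempty set
$J_i\subseteq[k]$ and a hypergraph $\F_i\subseteq\prod_{j\in J_i}U_j$ with
\[
|\F_i|>(t-1)n^{|J_i|-1}.
\]
Then $\F_1,\ldots,\F_t$ have a rainbow matching.
\end{theorem}

Theorem 1.2 of \cite{LY} is the special case in which all $J_i$ have the same
size $r\ge 2$ and $n\ge 3(k-1)(t-1)$. (The other theorems of \cite{LY} concern
non-partite hypergraphs and are not treated here.) Taking every $J_i=[k]$ gives
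Conjecture~\ref{conj}, which to our knowledge had not been proved in full. The
bound cannot be lowered: for $t\le n$, there is no rainbow matching for $t$
copies of $[t-1]\times[n]^{k-1}$.

Our proof builds all $t$ edges together, one partition class at a time. Each
hypergraph has a cost depending only on its density, and an empty hypergraph
costs $1$. We give the hypergraphs distinct random vertices of one class and
pass to their links, with probabilities chosen to leave the expected cost
unchanged. A total cost below $1$ can therefore be kept below $1$ to the end.

Passing to links of distinct vertices already occurs in \cite{HLS,LY}, and
matchings are built one class at a time, for a different problem, in
\cite{HST}. Keeping a potential below $1$ is the method of conditional
expectations, which goes back to Erd\H{o}s and Selfridge \cite{ES}. What we add
is the choice of the cost \eqref{cost} and of the probabilities \eqref{prob}.

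\section{Rainbow matchings}

This section contains the whole proof of Theorem~\ref{main}. We begin by
recalling Birkhoff's theorem \cite{Bi}, a standard consequence of Hall's
marriage theorem: a nonnegative square matrix whose row sums and column sums
all equal $1$ is a convex combination of permutation matrices. We use its
well-known rectangular form.

\begin{lemma}\label{birk}
Let $1\le t\le n$, and let $(p_{ix})$ be a nonnegative $t\times n$ matrix whose
row sums equal $1$ and whose column sums are at most $1$. Then there is a
random injection $\sigma:[t]\to[n]$ with $\mathbb{P}(\sigma(i)=x)=p_{ix}$ for
all $i\in[t]$ and $x\in[n]$.
\end{lemma}

\pf Let $c_x$ be the sum of column $x$. The numbers $1-c_x$ are nonnegative and
add up to $n-t$. Append $n-t$ rows (none if $n=t$), each with entry
$(1-c_x)/(n-t)$ in column $x$. All row and column sums now equal $1$. Write this
matrix as a convex combination of permutation matrices, pick a permutation with
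probability equal to its coefficient, and restrict it to $[t]$. \qed

\medskip

Fix integers $n\ge t\ge 1$, put $q=n-t$, and define the {\it cost} of a density
$\alpha\in[0,1]$ to be
\begin{equation}\label{cost}
\varphi(\alpha)=\frac{1-\alpha}{1+q\alpha}.
\end{equation}
The next lemma is the statement that we prove by induction. It is convenient to
allow $k=0$. The only member of $[n]^0$ is the empty edge, which is disjoint
from itself.

\begin{lemma}\label{key}
Let $k\ge 0$, and let $\F_1,\ldots,\F_t\subseteq[n]^k$ have densities
$\alpha_1,\ldots,\alpha_t$. If $\sum_{i=1}^t\varphi(\alpha_i)<1$, then
$\F_1,\ldots,\F_t$ have a rainbow matching.
\end{lemma}

\pf We use induction on $k$. Since $\varphi\ge 0$ and $\varphi(0)=1$, no $\F_i$
is empty. This settles the case $k=0$.

Let $k\ge 1$. For $i\in[t]$ and $x\in[n]$, let $\alpha_{ix}$ be the density of
the link
\[
\F_i(x)=\{e\in[n]^{k-1}:(e,x)\in\F_i\},
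\]
so that $\sum_{x=1}^n\alpha_{ix}=n\alpha_i$. Set
\begin{equation}\label{prob}
p_{ix}=\frac{1+q\alpha_{ix}}{n(1+q\alpha_i)}.
\end{equation}
Every row of the nonnegative matrix $(p_{ix})$ has sum $1$. As
$\alpha_{ix}\le 1$, every column satisfies
\[
\sum_{i=1}^t p_{ix}
\le\frac1n\sum_{i=1}^t\frac{1+q}{1+q\alpha_i}
=\frac1n\sum_{i=1}^t\bigl(1+q\varphi(\alpha_i)\bigr)
\le\frac{t+q}{n}=1.
\]
Let $\sigma$ be the random injection given by Lemma~\ref{birk}. For each
$i\in[t]$,
\[
\mathbb{E}\,\varphi(\alpha_{i\sigma(i)})
=\sum_{x=1}^n p_{ix}\,\varphi(\alpha_{ix})
=\sum_{x=1}^n\frac{1-\alpha_{ix}}{n(1+q\alpha_i)}
=\varphi(\alpha_i).
\]
Summing over $i$, we see that some injection $\sigma$ satisfies
$\sum_{i=1}^t\varphi(\alpha_{i\sigma(i)})<1$. By induction, the links
$\F_1(\sigma(1)),\ldots,\F_t(\sigma(t))$ have a rainbow matching
$e_1,\ldots,e_t$. Since $\sigma$ is injective, the edges
$(e_i,\sigma(i))\in\F_i$ are pairwise disjoint. \qed

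\bigskip

\noindent\textbf{Proof of Theorem~\ref{main}.}
Replace each $\F_i$ by the set $\F_i^*$ of all edges of
$U_1\times\cdots\times U_k$ that contain an edge of $\F_i$. The density of
$\F_i^*$ is
\[
\alpha_i=\frac{|\F_i|}{n^{|J_i|}}>\frac{t-1}{n}.
\]
In particular $n\ge t$, because $\alpha_i\le 1$. The inequality $n\alpha_i>t-1$
can be rewritten as $t(1-\alpha_i)<1+(n-t)\alpha_i$, that is,
$\varphi(\alpha_i)<1/t$. So Lemma~\ref{key} gives pairwise disjoint edges
$e_i^*\in\F_i^*$, $i\in[t]$. Each $e_i^*$ contains an edge $e_i\in\F_i$, and
$e_1,\ldots,e_t$ is a rainbow matching for $\F_1,\ldots,\F_t$. \qed

\medskip

Two special cases of Lemma~\ref{key} help to explain the form of the cost. For
$t=n$, its hypothesis reads $\sum_{i}(1-\alpha_i)<1$, which is the union bound
for a uniformly random ordered perfect matching; compare
\cite[Section~2]{LY}. For $t=2$, it reads
$(n-1)^2\alpha_1\alpha_2>(1-\alpha_1)(1-\alpha_2)$, which is the condition
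given by the usual eigenvalue bound for the disjointness graph on $[n]^k$.
Lemma~\ref{key} interpolates between these two known conditions.

\begin{thebibliography}{9}

\bibitem{AH} R. Aharoni and D. Howard, A rainbow $r$-partite version of the
Erd\H{o}s--Ko--Rado theorem, {\it Combin. Probab. Comput.} {\bf 26} (2017),
321--337; arXiv:1605.06752.

\bibitem{Bi} G. Birkhoff, Tres observaciones sobre el \'algebra lineal,
{\it Univ. Nac. Tucum\'an Rev. Ser. A} {\bf 5} (1946), 147--151.

\bibitem{Er} P. Erd\H{o}s, A problem on independent $r$-tuples,
{\it Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} {\bf 8} (1965), 93--95.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game,
{\it J. Combin. Theory Ser. A} {\bf 14} (1973), 298--301.

\bibitem{HST} E. Hogan, A. Scott and D. Tsarev, Colour-balanced subgraphs,
arXiv:2604.09449.

\bibitem{HLS} H. Huang, P.-S. Loh and B. Sudakov, The size of a hypergraph and
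its matching number, {\it Combin. Probab. Comput.} {\bf 21} (2012), 442--450.

\bibitem{KK} S. Kiselev and A. Kupavskii, Rainbow matchings in $k$-partite
hypergraphs, {\it Bull. London Math. Soc.} {\bf 53} (2021), 360--369;
arXiv:2001.02181.

\bibitem{KP} A. Kupavskii and E. Popova, Satisfying sequences for rainbow
partite matchings, arXiv:2502.03105.

\bibitem{LY} H. Lu and X. Yu, On rainbow matchings for hypergraphs,
arXiv:1611.01735.

\end{thebibliography}

\end{document}
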